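\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\Nt}{\tilde N}
\newcommand{\dhalf}{D_t^{1/2}}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the half-time derivative estimate]{A short proof of the non-tangential estimate for the half-time derivative of parabolic solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ solve $\partial_tu-\divg(A\nabla u)+B\cdot\nabla u=0$ in $\OO\times\R$ with boundary values $f$, where $\OO$ is a uniform domain with Ahlfors regular boundary. A theorem of Dindo\v{s} bounds the $L^p$ norms of $\Nt(\dhalf u)$ and $\Nt(\dhalf H_tu)$, $1<p<\infty$, by the $L^p$ norm of $\Nt(\nabla u)$ and the parabolic Sobolev norm of $f$. We give a short proof. It rests on one identity, which writes $u$ as a time mollification of $f$ plus an integral of localized solutions. The identity gives a pointwise bound on each line $\{q\}\times\R$ of the boundary, involving only the maximal operator in time. No product rule for the half-derivative and no spatial regularity of $f$ are needed.
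\end{abstract}

\maketitle

\section{Introduction}

The Regularity problem for a parabolic equation differs from its elliptic counterpart in that it involves a non-local operator. Let $\Omega=\OO\times\R$ with $\OO\subset\R^n$, put $\delta(X)=\dist(X,\partial\OO)$, and consider
\begin{equation}\label{pde}
\begin{cases}
\partial_tu-\divg(A\nabla u)+B\cdot\nabla u=0&\text{in }\Omega,\\
u=f&\text{on }\partial\Omega.
\end{cases}
\end{equation}
The matrix $A$ and the vector $B$ are measurable and satisfy
\begin{equation}\label{coef}
|A(X,t)|+\delta(X)|B(X,t)|\le\Lambda .
\end{equation}
Parabolic dilations act in the same way on the spatial gradient $\nabla u$ and on the half-derivative $\dhalf u$. Beginning with Fabes and Rivi\`ere \cite{FR} and Brown \cite{Bro}, solvability of the Regularity problem was therefore taken to include $L^p$ bounds for the non-tangential maximal functions of both. Sometimes a bound for $\dhalf H_tu$ is included as well, where $H_t$ is the Hilbert transform in time; see \cite{AEN}.

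Dindo\v{s} \cite[Theorem 1.1]{Din} proved that the bounds for the half-derivatives follow from the bound for the gradient. This reduces the Regularity problem to an estimate for a local quantity. For the subsequent development of the subject see \cite{DN,DLP1,DPU,Din2}. More recently, Dindo\v{s}, Li and Pipher \cite{DLP2} showed that the gradient also controls $\dhalf f$ when $\OO$ is a Lipschitz graph domain, $B=0$ and $A$ satisfies a Carleson condition. That result needs hypotheses which are absent from \cite{Din}.

In this paper we give a short proof of Dindo\v{s}'s theorem, in the following form. The terms used are defined in Section \ref{S:def}.

\begin{theorem}\label{main}
Let $1<p<\infty$, and let $\OO\subset\R^n$ be a uniform domain with $(n-1)$-Ahlfors regular boundary. Assume \eqref{coef}, and let $u$ be a weak solution of \eqref{pde} with non-tangential limit $f$ almost everywhere. If $\Nt(\nabla u)$ and $\dhalf f$ are in $L^p(\partial\Omega)$, then $\dhalf u$ and $\dhalf H_tu$ are in $L^2_{\rm loc}(\Omega)$, and
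\begin{multline}\label{Lp}
\|\Nt(\dhalf u)\|_{L^p(\partial\Omega)}+\|\Nt(\dhalf H_tu)\|_{L^p(\partial\Omega)}\\
\le C\Big[\|\Nt(\nabla u)\|_{L^p(\partial\Omega)}+\|\dhalf f\|_{L^p(\partial\Omega)}\Big].
\end{multline}
The constant depends only on $n$, $p$, $\Lambda$, the aperture and the geometric constants of $\OO$.
\end{theorem}

\noindent{\it Remark 1.} The last term in \cite[Theorem 1.1]{Din} is $\|f\|_{\dot L^p_{1,1/2}}$, the sum of $\|\dhalf f\|_{L^p}$ and a Haj\l{}asz--Sobolev norm in the spatial variables. It is also assumed there that $A$ is elliptic and that $u$ is a reinforced weak solution. Theorem \ref{main} therefore contains that result.
\medskip

\noindent{\it Remark 2.} We use the equation only in the form $\partial_tu=\divg F+G$ with $|F|+\delta|G|\lesssim|\nabla u|$. The proof thus covers systems, as does the one in \cite{Din}.
\medskip

Let us compare the two proofs. In \cite{Din}, $\dhalf u$ is split into four terms, and two of these are split again, using averages of $u$ and of $f$ that move with time. One piece is the half-derivative of the boundary datum multiplied by a cutoff. It is estimated by a product rule in $\dot L^p_{1,1/2}$ \cite[Proposition 2.44]{DN}, which relies on a sharp maximal function of $f$. The argument is carried out in the half-space and then adapted to uniform domains.

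We never cut off the datum, and we never average it in space. For a single point $q\in\partial\OO$ and a bump function $\eta$ of integral one, we write
\begin{equation}\label{idea}
u(Y,t)=\big(\eta*f(q,\cdot)\big)(t)+\int_\R\eta(t-s)\,\big[u(Y,t)-f(q,s)\big]\,ds .
\end{equation}
The first term is a convolution, so the half-derivative falls directly on $f$. In the second term $f(q,s)$ is a \emph{constant} for each $s$, so the integrand is a solution multiplied by a cutoff. Its half-derivative is bounded in terms of the single number $\Nt(\nabla u)(q,s)$, with decay $|t-s|^{-3/2}$. Integration in $s$ then gives the pointwise estimate
\begin{equation}\label{pointwise}
\Nt_a(Tu)\lesssim M_t\big(\Nt_b(\nabla u)\big)+M_t(Tf),\qquad T\in\{\dhalf,\ \dhalf H_t\}.
\end{equation}
Here $a$ and $b$ are apertures, and $M_t$ is the Hardy--Littlewood maximal operator in time. Both operators and all the domains are treated at once.

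The simplification comes from using \eqref{idea}. The other ingredients are known, and we include their short proofs. The Poincar\'e inequality for solutions is obtained from weighted spatial means, as in Struwe \cite{Str}. Summing differences of averages down a cone is the argument of Kenig and Pipher \cite{KP}; a version along Harnack chains on a time slice appears in \cite{Din}. The local bound for the half-derivative is the embedding of $L^2(\R;H^1)\cap H^1(\R;H^{-1})$ into $H^{1/2}(\R;L^2)$ \cite{LM}, which is applied to localized solutions in \cite{ABES}. Tails with decay of order $3/2$ over time translates of a Whitney region occur in \cite{AEN} and in \cite{Din}.

\section{Definitions}\label{S:def}

Constants in $\lesssim$ and $\approx$ depend only on the quantities listed in Theorem \ref{main}. A barred integral denotes an average, and $\langle t\rangle=1+|t|$.

\subsection{The domain}

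The first two conditions below come from \cite{JK}.

\begin{definition}
A domain $\OO\subset\R^n$ is \emph{uniform} if the following hold for some $C_0\ge1$.
\begin{enumerate}
\item[(i)] (Corkscrew points.) For $q\in\partial\OO$ and $0<r<\diam\partial\OO$, the set $\OO\cap B(q,r)$ contains a ball of radius $r/C_0$.
\item[(ii)] (Harnack chains.) Any $X,X'\in\OO$ with $|X-X'|\le K\min\{\delta(X),\delta(X')\}$ are joined by a chain of at most $C(K)$ open balls in $\OO$. The first ball contains $X$, the last contains $X'$, and consecutive balls meet. For each ball, the ratio of its diameter to its distance from $\partial\OO$ lies in $[C_0^{-1},C_0]$.
\end{enumerate}
The boundary is \emph{$(n-1)$-Ahlfors regular} if $\sigma=\mathcal H^{n-1}|_{\partial\OO}$ satisfies $\sigma(B(q,r))\approx r^{n-1}$ for $q\in\partial\OO$ and $0<r<\diam\OO$.
\end{definition}

We equip $\partial\Omega$ with the measure $d\sigma\,dt$. It is doubling for the parabolic metric $d((X,t),(Y,s))=(|X-Y|^2+|t-s|)^{1/2}$.

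\subsection{Weak solutions and half-derivatives}

A function $u\in L^2_{\rm loc}(\R;W^{1,2}_{\rm loc}(\OO))$ is a \emph{weak solution} if
\[
\iint_\Omega\big[-u\,\partial_t\phi+A\nabla u\cdot\nabla\phi+(B\cdot\nabla u)\phi\big]\,dX\,dt=0
\qquad\text{for all }\phi\in C_0^\infty(\Omega).
\]

Throughout, $T$ is one of the operators $\dhalf$ and $\dhalf H_t$. Their symbols are $|\omega|^{1/2}$ and $i\operatorname{sgn}(\omega)|\omega|^{1/2}$. On Schwartz functions,
\begin{equation}\label{kernel}
T\phi(t)=\int_\R k(t-t')\,[\phi(t')-\phi(t)]\,dt',\qquad |k(t)|=c\,|t|^{-3/2}.
\end{equation}
In particular $|T\phi(t)|\le C_\phi\langle t\rangle^{-3/2}$. The natural domain of $T$ is $\mathcal W=L^1(\R,\langle t\rangle^{-3/2}dt)$, the class for which the tail of this integral converges. For $g\in\mathcal W$, $Tg$ is the tempered distribution $\phi\mapsto\int g\,T^*\phi$, where $T^*=\pm T$. By Fubini's theorem, $Tg=k*g$ off the support of $g$, and $T(\eta*g)=\eta*Tg$ for $\eta\in C_0^\infty(\R)$.

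On functions of space and time, $T$ acts in the time variable. Thus $\dhalf f\in L^p(\partial\Omega)$ means that $f(q,\cdot)\in\mathcal W$ for a.e.\ $q$, and that the distributions $\dhalf f(q,\cdot)$ are given by a function in $L^p(\partial\Omega)$.

As expected, if $g\in\mathcal W$ and $\dhalf g\in L^p(\R)$ with $1<p<\infty$, then
\begin{equation}\label{hilbert}
(\dhalf H_t)g=H_t(\dhalf g).
\end{equation}
Indeed, the two sides agree on Schwartz functions whose Fourier transform vanishes near $0$, because $H_t$ preserves that class. So they differ by a polynomial. For any Schwartz function $\phi$, both sides tend to $0$ when tested against $\phi_R=R^{-1}\phi(\cdot/R)$ as $R\to\infty$, since $|T\phi_R(t)|\le C_\phi(R+|t|)^{-3/2}$ and $\|\phi_R\|_{L^{p'}}\to0$. Hence the polynomial is zero.

\subsection{Cones and the non-tangential maximal function}

\begin{definition}
For $a>0$, $(q,\tau)\in\partial\Omega$ and $w\in L^2_{\rm loc}(\Omega)$, put
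\begin{align*}
\Gamma_a(q,\tau)&=\{(X,t)\in\Omega:\ d((X,t),(q,\tau))<(1+a)\delta(X)\},\\
\Nt_a(w)(q,\tau)&=\sup_{(X,t)\in\Gamma_a(q,\tau)}\Big(\fint_{B_{\delta(X)/2}(X,t)}|w|^2\Big)^{1/2},
\end{align*}
where $B_r(X,t)$ is a ball in the metric $d$. We say that $u$ has \emph{non-tangential limit} $f(q,\tau)$ at $(q,\tau)$ if it converges to this value within every cone $\Gamma_a(q,\tau)$.
\end{definition}

We use the standard fact that, for any two apertures,
\begin{equation}\label{aperture}
\|\Nt_b(w)\|_{L^p(\partial\Omega)}\le C_{a,b}\|\Nt_a(w)\|_{L^p(\partial\Omega)} .
\end{equation}
To recall why, let $(X,t)\in\Gamma_b(q,\tau)$. The vertices of the cones $\Gamma_a$ containing $(X,t)$ include a surface ball of radius $a\delta(X)$ centered within $(2+b)\delta(X)$ of $(q,\tau)$. By doubling, the parabolic maximal function of the indicator of $\{\Nt_a(w)>\lambda\}$ is therefore bounded below on $\{\Nt_b(w)>\lambda\}$. The weak $(1,1)$ inequality gives \eqref{aperture}.\footnote{The same observation shows that a.e.\ convergence in cones of one aperture implies a.e.\ convergence in cones of every aperture. One applies it at the density points of a compact set on which $f$ is continuous and the convergence is uniform.}

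We omit the aperture when it does not matter. The approach regions of \cite{Din} lie between two of our cones, so they give equivalent norms.

\section{Proof of Theorem \ref{main}}

For a ball $U\subset\R^n$ of radius $r$ and $s\in\R$, write $Q(U,s)=U\times(s-r^2,s+r^2)$. For $X\in\OO$, let $U_X=B(X,\frac34\delta(X))$. We first compare $u$ with one of its boundary values. No half-derivative appears in this step.

\begin{lemma}\label{cone}
For each $a>0$ there is $b>0$ with the following property. If $|X-q|<(1+a)\delta(X)$ and $u$ has non-tangential limit $f(q,s)$ at $(q,s)\in\partial\Omega$, then
\begin{equation}\label{coneest}
\Big(\fint_{Q(U_X,s)}\frac{|u-f(q,s)|^2}{\delta(X)^2}+|\nabla u|^2\Big)^{1/2}\lesssim\Nt_b(\nabla u)(q,s).
\end{equation}
\end{lemma}

\begin{proof}
Let $U\subset\OO$ be a ball of radius $r\approx\dist(U,\partial\OO)$, let $Q=Q(U,s)$, and let $u_Q$ be the mean of $u$ on $Q$. Then
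\begin{equation}\label{poincare}
\Big(\fint_Q|u-u_Q|^2\Big)^{1/2}\lesssim r\Big(\fint_Q|\nabla u|^2\Big)^{1/2}.
\end{equation}
To see this, take $\theta\in C_0^\infty(U)$ with $\int\theta=1$ and $|\theta|+r|\nabla\theta|\lesssim r^{-n}$, and put $m(t)=\int u(Y,t)\theta(Y)\,dY$. The Poincar\'e inequality on each time slice gives \eqref{poincare} with $m(t)$ in place of $u_Q$. By the equation, $m$ is absolutely continuous and
\[
|m'(t)|=\Big|\int_U\big[A\nabla u\cdot\nabla\theta+(B\cdot\nabla u)\theta\big]\,dY\Big|\lesssim\frac1r\fint_U|\nabla u(Y,t)|\,dY .
\]
Hence $|m(t)-m(s)|\lesssim r\fint_Q|\nabla u|$ for $|t-s|<r^2$. So \eqref{poincare} holds with the constant $m(s)$ in place of $u_Q$, and therefore with the best constant, which is $u_Q$.

Next we connect $X$ to $q$. Put $X_0=X$, and for $k\ge1$ choose corkscrew points $X_k$ with $\delta(X_k)\approx|X_k-q|\approx2^{-k}\delta(X)$.\footnote{If $\rho=2^{-k}\delta(X)<2\diam\partial\OO$, use the corkscrew condition at radius $\rho/2$. Otherwise take the point of the segment from $q$ to $X$ at distance $\rho$ from $q$.} Join each $X_k$ to $X_{k+1}$ by a Harnack chain. This chain has boundedly many balls, so they all have radius comparable to $2^{-k}\delta(X)$ and lie within $C2^{-k}\delta(X)$ of $q$. Dilate these balls by the factor $1+C_0^{-1}$. This at most halves their distance to $\partial\OO$, and it makes neighbours overlap in a fixed proportion of their volume. Listing them in order after $U_0=U_X$, we obtain balls $U_j\subset\OO$ with radii $r_j$ such that
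\begin{gather*}
r_j\approx\dist(U_j,\partial\OO)\approx\dist(U_j,q),\qquad |U_j\cap U_{j+1}|\approx r_j^n\approx r_{j+1}^n,\\
\sum_{j\ge0}r_j\lesssim\delta(X).
\end{gather*}

For a suitable $b$, depending only on $a$ and the constants of $\OO$, all the cylinders $Q_j=Q(U_j,s)$ lie in $\Gamma_b(q,s)$. Put $N=\Nt_b(\nabla u)(q,s)$. Each $Q_j$ is covered by boundedly many balls $B_{\delta(Y)/2}(Y,t)$ with $(Y,t)\in Q_j$, and these have measure comparable to $|Q_j|$. Thus $\fint_{Q_j}|\nabla u|^2\lesssim N^2$. By \eqref{poincare},
\[
|u_{Q_j}-u_{Q_{j+1}}|\le\fint_{Q_j\cap Q_{j+1}}\big(|u-u_{Q_j}|+|u-u_{Q_{j+1}}|\big)\lesssim r_jN .
\]
Since $u_{Q_j}\to f(q,s)$, summing in $j$ gives $|u_{Q_0}-f(q,s)|\lesssim\delta(X)N$. Together with \eqref{poincare} on $Q_0$, this proves \eqref{coneest}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $a$, and take $b$ from Lemma \ref{cone}. For $q\in\partial\OO$ write
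\[
f_q(s)=f(q,s),\qquad N_q(s)=\Nt_b(\nabla u)(q,s).
\]
By \eqref{hilbert}, \eqref{aperture} and Fubini's theorem, almost every $q$ has the following properties: $f_q\in\mathcal W$, both $Tf_q$ and $N_q$ are in $L^p(\R)$, and $u$ has non-tangential limit $f_q(s)$ at $(q,s)$ for a.e.\ $s$. We fix such a $q$ and prove \eqref{pointwise} at $(q,\tau)$ for every $\tau\in\R$.

Let $(X,t_0)\in\Gamma_a(q,\tau)$ and $W=B_{\delta(X)/2}(X,t_0)$. A parabolic dilation preserves \eqref{coef} and the constants of $\OO$, and it multiplies $\nabla u$, $Tu$ and $Tf$ by the same factor. After a dilation and a translation in time, we may assume that $\delta(X)=4/3$ and $t_0=0$. Then $U_X$ has radius $1$, $W\subset B(X,2/3)\times(-1,1)$ and $|\tau|\lesssim1$.

Fix $\eta\in C_0^\infty(-1,1)$ with $\int\eta=1$, and $\psi\in C_0^\infty(U_X)$ with $\psi=1$ on $B(X,2/3)$ and $|\psi|+|\nabla\psi|\lesssim1$. Put
\[
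\Phi_s(Y,t)=\psi(Y)\eta(t-s),\qquad w_s=\Phi_s\,\big(u-f_q(s)\big).
\]
Since $\int\eta=1$, we have
\begin{equation}\label{identity}
\psi u=\psi\,(\eta*f_q)+\int_\R w_s\,ds .
\end{equation}
We claim that for a.e.\ $s$,
\begin{equation}\label{piece}
\|Tw_s\|_{L^2(W)}\lesssim\langle s\rangle^{-3/2}N_q(s).
\end{equation}

The function $w_s$ has compact support in $Q(U_X,s)$. Since $f_q(s)$ is a constant, the equation gives $\partial_tw_s=\divg F+G$ in the sense of distributions on $\R^{n+1}$, where
\[
F=\Phi_sA\nabla u,\qquad G=\big(u-f_q(s)\big)\partial_t\Phi_s-A\nabla u\cdot\nabla\Phi_s-\Phi_sB\cdot\nabla u .
\]
By Lemma \ref{cone} and \eqref{coef}, with norms in $L^2(\R^{n+1})$,
\begin{equation}\label{sizes}
\|w_s\|_2+\|\nabla w_s\|_2+\|F\|_2+\|G\|_2\lesssim N_q(s).
\end{equation}
Taking the Fourier transform in all variables, we get $|\omega||\widehat{w_s}|\le|\xi||\widehat F|+|\widehat G|$. Multiply by $|\widehat{w_s}|$ and integrate. Plancherel's theorem yields
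\[
\|Tw_s\|_2^2\le\|\nabla w_s\|_2\|F\|_2+\|w_s\|_2\|G\|_2\lesssim N_q(s)^2 ,
\]
which is \eqref{piece} for $|s|\le3$. If $|s|>3$ and $(Y,t)\in W$, then $t$ is at distance at least $|s|/3$ from the interval $(s-1,s+1)$, which contains the support of $w_s(Y,\cdot)$. The kernel bound in \eqref{kernel} gives
\[
|Tw_s(Y,t)|\lesssim|s|^{-3/2}\int_{s-1}^{s+1}|w_s(Y,t')|\,dt'\lesssim|s|^{-3/2}\|w_s(Y,\cdot)\|_{L^2(\R)} .
\]
Taking the $L^2(W)$ norm and using \eqref{sizes} completes the proof of \eqref{piece}.

We may apply $T$ to \eqref{identity} under the integral sign. Indeed, by \eqref{sizes},
\[
\int_\R\iint_{\R^{n+1}}|w_s(Y,t)|\langle t\rangle^{-3/2}\,dY\,dt\,ds\lesssim\int_\R\langle s\rangle^{-3/2}N_q(s)\,ds<\infty .
\]
This shows that $\psi u\in L^1(\R^n;\mathcal W)$, so that $T(\psi u)$ is defined. It also justifies Fubini's theorem when \eqref{identity} is paired with $T^*\phi$ for $\phi\in C_0^\infty(W)$. As $\psi$ is independent of time and equals $1$ on $W$, we obtain
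\[
Tu=\eta*Tf_q+\int_\R Tw_s\,ds\qquad\text{on }W .
\]
By Minkowski's inequality and \eqref{piece},
\begin{align*}
\|Tu\|_{L^2(W)}&\lesssim\int_{-2}^2|Tf_q(s)|\,ds+\int_\R\langle s\rangle^{-3/2}N_q(s)\,ds\\
&\lesssim M_t(Tf_q)(\tau)+M_t(N_q)(\tau).
\end{align*}
In the last step we used $\langle s\rangle\approx\langle s-\tau\rangle$ and summed over the dyadic ranges of $\langle s-\tau\rangle$. Since $|W|\approx1$, taking the supremum over $(X,t_0)\in\Gamma_a(q,\tau)$ proves \eqref{pointwise}.

For any $X\in\OO$, the points $q$ with $|X-q|<(1+a)\delta(X)$ form a set of positive measure. The balls $W$ considered above therefore cover $\Omega$, and $Tu\in L^2_{\rm loc}(\Omega)$.

Finally, $M_t$ and $H_t$ are bounded on $L^p(\R)$ for $1<p<\infty$. Hence \eqref{pointwise} and \eqref{hilbert} give, for a.e.\ $q$ and both choices of $T$,
\[
\int_\R\Nt_a(Tu)(q,\tau)^p\,d\tau\lesssim\int_\R\Big(N_q(s)^p+|\dhalf f_q(s)|^p\Big)\,ds .
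\]
Integrating in $q$ and using \eqref{aperture}, we obtain \eqref{Lp}.
\end{proof}

\end{document}
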